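\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\MP}{\mathcal{P}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\RelFix}{RelFix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{question}[thm]{Question}

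\title[Vertex-primitive digraphs with large fixity: a short proof]{A short proof of the classification of vertex-primitive digraphs with large fixity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05C25, 20B25}
\keywords{Vertex-primitive, fixity, product action, orbital digraph, transvection}

\begin{document}

\begin{abstract}
The relative fixity of a digraph is the largest proportion of its vertices that a nontrivial automorphism can fix. Starting from a theorem of Burness and Guralnick on primitive groups, Barbieri and Poto\v{c}nik gave a classification of the vertex-primitive digraphs of relative fixity greater than $\frac13$. We give a short proof from the same starting point. We also correct the statement, from which several infinite families were missing.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ consists of a finite nonempty vertex-set $V\Gamma$ and an arc-set $A\Gamma\subseteq V\Gamma\times V\Gamma$. Loops are allowed, and $\Gamma$ is a \emph{graph} when the relation $A\Gamma$ is symmetric. We say that $\Gamma$ is \emph{vertex-primitive} if $\Aut(\Gamma)$ is primitive on $V\Gamma$. The \emph{relative fixity} $\RelFix(\Gamma)$ is the largest proportion of $V\Gamma$ fixed by a nontrivial automorphism, or $0$ if there is no such automorphism.

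Babai \cite{Babai} bounded this parameter for strongly regular graphs, and Poto\v{c}nik and Spiga \cite{PS} did so for vertex-transitive graphs of small valency. For permutation groups the same information is carried by the \emph{minimal degree}, the least number of points moved by a nontrivial element. Extending \cite{GM,LS}, Burness and Guralnick \cite{BG} listed the primitive groups of degree $n$ and minimal degree less than $2n/3$. Barbieri and Poto\v{c}nik \cite{BP} used this list to address the following question.

\begin{question}
Which vertex-primitive digraphs have relative fixity greater than $\frac13$, and what is their exact relative fixity?
\end{question}

To state the answer we need a construction from \cite{BP}. The \emph{direct product} $\Gamma_1\times\dots\times\Gamma_r$ has vertex-set $V\Gamma_1\times\dots\times V\Gamma_r$, and $(u,v)$ is an arc when $(u_i,v_i)\in A\Gamma_i$ for every $i$. On a set of $m$ vertices, $\bL_m$ is the graph whose arcs are the $m$ loops, and $\bK_m$ is the complete graph without loops.

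\begin{con}
Let $\mG=\{\Gamma_0,\dots,\Gamma_k\}$ be a family of digraphs on a common vertex-set $\Delta$, with $\Gamma_0=\bL_{|\Delta|}$, and put $X=\{0,\dots,k\}$. Each $\mJ\subseteq X^r$ defines a \emph{merged product action digraph} on $\Delta^r$,
\[
\MP(r,\mG,\mJ)=\bigcup_{(j_1,\dots,j_r)\in\mJ}\Gamma_{j_1}\times\dots\times\Gamma_{j_r}.
\]
The set $\mJ$ is \emph{homogeneous} if some transitive group of coordinate permutations preserves it. For homogeneous $\mJ$, the graph $\mathbf{H}(r,m,\mJ)=\MP(r,\{\bL_m,\bK_m\},\mJ)$ is a \emph{generalised Hamming graph}.
\end{con}

The following is the main theorem of \cite{BP}, with the corrections explained in Remarks~\ref{rem:missing} and~\ref{rem:values}. The families that it mentions are defined in Section~\ref{sec:menu}.

\begin{thm}\label{thm:main}
A finite vertex-primitive digraph $\Gamma$ with at least one arc satisfies $\RelFix(\Gamma)>\frac13$ if and only if, up to isomorphism, one of the following holds:
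\begin{enumerate}[$(i)$]
\item $\Gamma=\mathbf{H}(r,m,\mJ)$ with $m\ge4$;
\item $\Gamma$ is not as in $(i)$, and $\Gamma=\MP(r,\mG,\mJ)$, where $r\ge1$, $\mJ$ is homogeneous, and $\mG$ is one of the following families, each listed with a number $\rho(\mG)$:
\begin{enumerate}[$(a)$]
\item the distance-$i$ Johnson graphs $\mathbf{J}(m,k,i)$, for fixed $k\ge2$ and $m\ge2k+1$, with
\[\rho(\mG)=1-\frac{2k(m-k)}{m(m-1)};\]
\item the squashed distance-$i$ Johnson graphs $\mathbf{QJ}(2m,m,i)$, for fixed $m\ge4$, with
\[\rho(\mG)=\frac12\left(1-\frac1{2m-1}\right);\]
\item the loop graph, a strongly regular graph from Section~\ref{sec:srg} and its complement, with $\rho(\mG)$ as in Table~\ref{table};
\item an affine family from Section~\ref{sec:affine}, with $\rho(\mG)=\frac12$.
\end{enumerate}
\end{enumerate}
In case $(i)$, $\RelFix(\Gamma)=1-\frac2m$ when $m$ is chosen as large as possible. In case $(ii)$, $\RelFix(\Gamma)=\rho(\mG)$ for every such presentation of $\Gamma$. In both cases $\Gamma$ is a graph.
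\end{thm}

\begin{remark}\label{rem:missing}
The statement in \cite{BP} (we refer throughout to the arXiv version of September 2023) omits the case $m=2k+1$ of $(a)$, the symplectic graphs in $(c)$, and all of $(d)$. It is false without them.

For example, take a quadratic form of minus type on $\FF_2^4$, and join $u$ to $v$ when $u+v$ is one of the five nonzero singular vectors. This is the Clebsch graph. It admits the primitive group $\FF_2^4\rtimes\mathrm{O}_4^-(2)$, in which a transvection fixes half of the vertices. Yet it is not on the list of \cite{BP}: no family in part $(ii)$ of that list has $2$, $4$ or $16$ vertices, and a loopless $\mathbf{H}(r,m,\mJ)$ with $m^r=16$ and $m\ge4$ has valency divisible by $3$. Similarly, the loopless graphs on that list with $35$ or $63$ vertices have valency $16$, $18$, $34$ or $62$. This excludes the odd graph $\mathbf{J}(7,3,3)$, of valency $4$, and the symplectic graph on $63$ vertices, of valency $30$. The affine and symplectic examples are lost in \cite{BP} because their groups are taken to be $2$-transitive.
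\end{remark}

\begin{remark}\label{rem:values}
The formula in $(i)$ cannot hold for every presentation: $\bK_{16}$ has relative fixity $\frac78$ and is of the form $\mathbf{H}(2,4,\mJ)$. In $(ii)$, the condition that $\Gamma$ is not as in $(i)$ implies that $\mJ$ is \emph{non-Hamming} in the sense of \cite{BP}. The latter condition alone does not give the formula, since the non-Hamming set $\{(0,0)\}\cup(X\setminus\{0\})^2$ yields a generalised Hamming graph with $m=|\Delta|$. Finally, Table~\ref{table} amends some numerical values of \cite{BP}. For instance, the graph on $27$ vertices has relative fixity $\frac59$, not $\frac7{27}$.
\end{remark}

As in \cite{BP}, the list of groups in \cite{BG} is taken as given, so the result depends on the classification of finite simple groups. What we simplify is the passage from groups to digraphs. In \cite{BP} this also calls on the classifications of the $2$-transitive groups \cite{Cameron}, of the classical groups of rank $3$ \cite{KaLi} and of the maximal subgroups of the symmetric groups \cite{LPS}, on the automorphism groups of merged Johnson graphs \cite{Jones}, and on a computer library of primitive groups. We use none of these. Apart from \cite{BG} and textbook facts, we need only a classification-free theorem of McLaughlin \cite{McL}, and only for the affine case.

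The proof rests on two observations. First, the full automorphism group contains the whole base group of the wreath product in which it lies. Second, each listed graph has an involutory automorphism that displaces all the vertices it moves along a single orbital. This property passes to every overgroup, and it lets us find the relative fixity without determining the overgroups of any primitive group.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:product} develops the two observations, Section~\ref{sec:menu} describes the families, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Basic concepts and notation}\label{sec:notation}

\subsection{Product action}
For a permutation $g$, we write $\fix(g)$ for the number and $\fpr(g)$ for the proportion of points that it fixes. For a permutation group $G$, let $\RelFix(G)$ be the maximum of $\fpr(g)$ over $1\ne g\in G$.

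Let $K\le\Sym(\Delta)$, with $|\Delta|\ge2$, and let $H\le\Sym(r)$. The wreath product $K\wr H=K^r\rtimes H$ will always act on $\Delta^r$, with the \emph{base group} $K^r$ acting coordinatewise and $H$ permuting the coordinates. This action is faithful, and it preserves the number of coordinates in which two tuples differ. In the base group,
\begin{equation}\label{eq:fpr}
\fpr\bigl((x_1,\dots,x_r)\bigr)=\fpr(x_1)\cdots\fpr(x_r).
\end{equation}

\subsection{Groups acting on digraphs}
The \emph{orbitals} of a permutation group $G$ are its orbits on ordered pairs of points, and each is the arc-set of an \emph{orbital digraph}. Thus $G\le\Aut(\Gamma)$ exactly when $A\Gamma$ is a union of orbitals of $G$.

For a family $\mG$ of digraphs on $\Delta$, let $\Aut(\mG)$ be the group of permutations of $\Delta$ that preserve each member of $\mG$. Since $\Aut(\mG)^r$ preserves each direct product of $r$ members of $\mG$, we have, for every $\mJ$,
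\begin{equation}\label{eq:base}
\Aut(\mG)^r\le\Aut\bigl(\MP(r,\mG,\mJ)\bigr).
\end{equation}

\begin{de}
A \emph{flip} of a permutation group $G$ is an involution $t\in G$ such that $\fpr(t)>\frac13$ and all the pairs $(u,u^t)$ with $u^t\ne u$ lie in one orbital of $G$.
\end{de}

Enlarging a group can only merge its orbitals. Hence \emph{a flip of $G$ is a flip of every permutation group on the same set that contains $G$}.

\section{Orbital digraphs and flips in product action}\label{sec:product}

Our first lemma replaces \cite[Section~3]{BP}, with which it shares the description of the orbitals of $T^r$. In Wielandt's language, it exploits the fact that $\Aut(\Gamma)$ is $2$-closed.

\begin{lem}\label{lem:closure}
Let $T\le L\le\Sym(\Delta)$, with $|\Delta|\ge 2$, be transitive groups with the same family $\mG$ of orbital digraphs. Let $\Gamma$ be a vertex-primitive digraph on $\Delta^r$ with
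\[T^r\le\Aut(\Gamma)\le L\wr\Sym(r).\]
Then $\Gamma=\MP(r,\mG,\mJ)$ for a homogeneous set $\mJ$. Moreover, $L=\Aut(\mG)$, and $\Aut(\Gamma)=L\wr H$ for some $H\le\Sym(r)$.
\end{lem}

\begin{proof}
As $T^r$ acts coordinatewise, its orbital digraphs are the direct products of $r$ members of $\mG$. So $\Gamma=\MP(r,\mG,\mJ)$ for a unique set $\mJ$. By \eqref{eq:base},
\[L^r\le\Aut(\mG)^r\le\Aut(\Gamma)\cap\Sym(\Delta)^r\le L^r.\]
Thus $L=\Aut(\mG)$, and $\Aut(\Gamma)$ contains the base group. It therefore equals $L\wr H$ for some $H\le\Sym(r)$, and $H$ preserves $\mJ$. Finally, $H$ is transitive, for otherwise agreement on the coordinates in one $H$-orbit would be a nontrivial invariant equivalence relation on $\Delta^r$.
\end{proof}

\begin{lem}\label{lem:flip}
Let $K\le\Sym(\Delta)$ be transitive, with $|\Delta|\ge3$, and let $H\le\Sym(r)$.
\begin{enumerate}[$(a)$]
\item If $\RelFix(K\wr H)>\frac13$, then $\RelFix(K\wr H)=\RelFix(K)$.
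\item The flips of $K\wr H$ are the elements of $K^r$ in which one entry is a flip of $K$ and all other entries are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
An element outside $K^r$ carries some coordinate $i$ to a coordinate $j\ne i$. In a tuple that it fixes, the $i$th entry determines the $j$th, so its fixed point ratio is at most $1/|\Delta|\le\frac13$. Together with \eqref{eq:fpr}, this proves $(a)$.

It also shows that a flip $x$ has the form $(x_1,\dots,x_r)\in K^r$, where every $x_i$ has a fixed point. If two entries were nontrivial, then $x$ would change some tuple in exactly one coordinate and another in exactly two. The resulting pairs would lie in different orbitals. So a flip has just one nontrivial entry.

Now let $x\in K^r$ have a single nontrivial entry $y$, so that $\fpr(x)=\fpr(y)$. If tuples $u$ and $v$ differ only in coordinate $i$, label the pair $(u,v)$ with the $K$-orbital of $(u_i,v_i)$. These labels are preserved by $K\wr H$. Conversely, as $K$ is transitive, two pairs with the same $i$ and the same label lie in one orbital of $K^r$. Hence $x$ is a flip of $K\wr H$ if and only if $y$ is a flip of $K$.
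\end{proof}

\section{The full menu}\label{sec:menu}

For each family $\mG$ in Theorem~\ref{thm:main}, we exhibit a transitive group whose orbital digraphs are the members of $\mG$ and which has a flip with fixed point ratio $\rho(\mG)$.

\subsection{Generalised Hamming graphs}
Every $2$-transitive group of degree $m$ has the orbital digraphs $\bL_m$ and $\bK_m$. For $m\ge4$, a transposition is a flip of $\Sym(m)$, and we put
\[\rho(\{\bL_m,\bK_m\})=\RelFix(\Sym(m))=1-\frac2m.\]

\subsection{Distance-$i$ Johnson graphs}
Let $2\le k<m/2$. For $0\le i\le k$, the vertices of $\mathbf{J}(m,k,i)$ are the $k$-subsets of $\{1,\dots,m\}$, and $(Y,Z)$ is an arc when $|Y\cap Z|=k-i$.

\begin{lem}\label{lem:johnson}
These graphs are the orbital digraphs of both $\Alt(m)$ and $\Sym(m)$ on $k$-subsets. In this action, the flips of $\Sym(m)$ are the transpositions, and their fixed point ratio is $\rho(\mG)=\RelFix(\Sym(m))$.
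\end{lem}

\begin{proof}
The $\Sym(m)$-orbit of a pair of subsets is determined by the sizes of the four regions of its Venn diagram. As $m\ge5$, some region contains two points. So the pair is fixed by a transposition, and its orbit does not split under $\Alt(m)$.

The transposition $(a\,b)$ fixes the sets containing both or neither of $a$ and $b$, and it moves the others along $\mathbf{J}(m,k,1)$. Its fixed point ratio is thus $\rho(\mG)\ge\frac{m-1}{2m}>\frac13$, and it is a flip. If $g$ maps $a$ to $b\ne a$, then each set fixed by $g$ is fixed by $(a\,b)$. Hence $\rho(\mG)=\RelFix(\Sym(m))$.

Let $y$ be any flip. Suppose that $y$ fixes no point of $\{1,\dots,m\}$. Then $m=2e$ with $e\ge3$, and $k=2l$ because $y$ fixes some $k$-set. The number of fixed $k$-sets is $\binom el$, whereas $\binom{2e}{2l}\ge\binom el^2\ge3\binom el$. This contradicts $\fpr(y)>\frac13$, so $y$ fixes a point.

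Suppose now that $y$ has at least two $2$-cycles, and let $j\in\{1,2\}$. Choose $j$ of these cycles and one point from each. The $m-2j$ points outside the chosen cycles include a fixed point, so they contain $y$-invariant subsets of every size up to $m-2j$. Adding one of size $k-j$ to the chosen points gives a $k$-set $Y$ with $|Y\cap Y^y|=k-j$. The two values of $j$ give two different orbitals, a contradiction. So $y$ is a transposition.
\end{proof}

\subsection{Squashed distance-$i$ Johnson graphs}
Let $m\ge4$. For $0\le i\le\lfloor m/2\rfloor$, the vertices of $\mathbf{QJ}(2m,m,i)$ are the partitions of $\{1,\dots,2m\}$ into two $m$-sets, and $(\{Y,Y'\},\{Z,Z'\})$ is an arc when $|Y\cap Z|\in\{i,m-i\}$.

\begin{lem}\label{lem:squashed}
These graphs are the orbital digraphs of both $\Alt(2m)$ and $\Sym(2m)$. A transposition is a flip of $\Sym(2m)$ with fixed point ratio $\rho(\mG)$.
\end{lem}

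\begin{proof}
Given an arc, name the parts so that $|Y\cap Z|=m-i$, and apply the Venn diagram argument above to $(Y,Z)$. The transposition $(a\,b)$ fixes the partitions in which $a$ and $b$ share a part, a proportion $\frac{m-1}{2m-1}=\rho(\mG)>\frac13$. It moves the others along $\mathbf{QJ}(2m,m,1)$.
\end{proof}

\subsection{Strongly regular graphs}\label{sec:srg}
We refer to \cite[Chapter~2]{KL} for the basic facts on forms used here. Let $W$ be a space of dimension at least $5$ over $\FF_q$, where $q\in\{2,3\}$, with a nondegenerate bilinear form $B$. Let $T$ be the associated simple group, as in a row of Table~\ref{table}.

In the first row, $B$ is symplectic and $\Delta$ is the set of all \emph{points}, that is, $1$-dimensional subspaces. In the other rows, $B(u,v)=Q(u+v)-Q(u)-Q(v)$ for a quadratic form $Q$, and $\Delta$ is the set of points $\langle u\rangle$ with $Q(u)=c$. In odd dimension we scale $Q$ so that $u^\perp$ has minus type when $Q(u)=1$. Join two distinct points of $\Delta$ in $\Gamma_1$ if they are orthogonal and in $\Gamma_2$ otherwise, and let $\mG=\{\bL_{|\Delta|},\Gamma_1,\Gamma_2\}$.

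A vector $w$ with $Q(w)\ne0$ defines the reflection
\[t_w\colon u\mapsto u-Q(w)^{-1}B(u,w)\,w.\]
In the symplectic row we take any $w\ne0$ and read $Q(w)$ as $1$. The points fixed by $t_w$ are $\langle w\rangle$ and the points of $w^\perp$. The columns $|\Delta|$ and $\fix(t_w)$ therefore follow from the usual point counts in $W$ and $w^\perp$; they agree with \cite[Table~2]{BG}. Their quotient is $\rho(\mG)$, which exceeds $\frac13$ in each row.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|lcc|ccc|}
\hline
$T$ & $c$ & $Q(w)$ & $|\Delta|$ & $\fix(t_w)$ & $\rho(\mG)$\\
\hline
$\Sp_{2m}(2)$ & -- & -- & $4a^2-1$ & $2a^2-1$ & $\frac{2a^2-1}{4a^2-1}$\\
$\Omega^\varepsilon_{2m}(2)$ & $0$ & $1$ & $(2a-\varepsilon)(a+\varepsilon)$ & $a^2-1$ & $\frac{a-\varepsilon}{2a-\varepsilon}$\\
$\Omega^\varepsilon_{2m}(2)$ & $1$ & $1$ & $a(2a-\varepsilon)$ & $a^2$ & $\frac{a}{2a-\varepsilon}$\\
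$\Omega_{2m+1}(3)$ & $0$ & $-1$ & $\frac12(9a^2-1)$ & $\frac12(3a-1)(a+1)$ & $\frac{a+1}{3a+1}$\\
$\Omega_{2m+1}(3)$ & $1$ & $1$ & $\frac32a(3a-1)$ & $\frac12a(3a+1)+1$ & $\frac{3a^2+a+2}{3a(3a-1)}$\\
$\mathrm{P}\Omega^+_{2m}(3)$ & $1$ & $-1$ & $\frac12a(3a-1)$ & $\frac12a(a+1)$ & $\frac{a+1}{3a-1}$\\
$\mathrm{P}\Omega^-_{2m}(3)$ & $0$ & $1$ & $\frac12(3a+1)(a-1)$ & $\frac12(a^2-1)$ & $\frac{a+1}{3a+1}$\\
$\mathrm{P}\Omega^-_{2m}(3)$ & $1$ & $1$ & $\frac12a(3a+1)$ & $\frac12a(a+1)+1$ & $\frac{a^2+a+2}{a(3a+1)}$\\
\hline
\end{tabular}
\medskip
\caption{The strongly regular families. Here $\dim W\ge5$, $a=q^{m-1}$ and $\varepsilon=\pm1$.}
\label{table}
\end{table}

\begin{lem}\label{lem:srg}
The members of $\mG$ are the orbital digraphs on $\Delta$ of both $T$ and the full isometry group. For $w$ as in Table~\ref{table}, $t_w$ induces a flip of the latter, with fixed point ratio $\rho(\mG)$.
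\end{lem}

\begin{proof}
Since $q\le3$, two distinct points of $\Delta$ have spanning vectors $u,v$ with $B(u,v)\in\{0,1\}$, and in the orthogonal rows $Q(u)=Q(v)=c$. By Witt's lemma, the isometry group is transitive on the arcs of each member of $\mG$. If $t_w$ moves $\langle u\rangle\in\Delta$, then $B(u,w)=\pm1$, so
\[B(u,u^{t_w})=B(u,u)-Q(w)^{-1}.\]
This does not depend on $u$, and hence $t_w$ is a flip.

It remains to pass from $\mathrm{O}(W)$ to $\Omega(W)$. The quotient $\mathrm{O}(W)/\Omega(W)$ is elementary abelian, and the images of any $q-1$ reflections $t_z$, one for each nonzero value of $Q(z)$, form a basis of it. We must show that the stabiliser of any two points $\langle u\rangle,\langle v\rangle\in\Delta$ maps onto this quotient. This is clear if $\langle u,v\rangle^\perp$ contains a nondegenerate $2$-space, since $Q$ takes every nonzero value on such a space.

Now $\langle u,v\rangle^\perp$ has dimension at least $\dim W-2$, and its radical lies in $\langle u,v\rangle$. So the only remaining case is that $\dim W=5$, $q=3$, and $\langle u,v\rangle$ is a totally singular $2$-space. Choose a hyperbolic $2$-space $P\le v^\perp$ containing $u$, with an orthogonal basis $z,z'$ such that $Q(z)=1$ and $Q(z')=-1$. Then $t_zt_{z'}$ negates $u$ and fixes $v$. Together with $-1_W$, which has determinant $-1$, it generates the quotient.
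\end{proof}

\subsection{Affine polar graphs and halved cubes}\label{sec:affine}
Let $\Delta$ be a vector space over $\FF_2$, and let $R\le\GL(\Delta)$. The orbital of $\Delta\rtimes R$ containing $(u,v)$ is determined by the $R$-orbit of $u+v$. An \emph{affine family} is the family of orbital digraphs of $\Delta\rtimes R$ in one of the following two cases.
\begin{enumerate}[$(i)$]
\item $R=\mathrm{O}^\pm_{2m}(2)$, with $m\ge2$, on its natural module. By Witt's lemma, the nonzero vectors form two orbits, according to the value of the quadratic form. The family consists of the loop graph, an \emph{affine polar graph} and its complement.
\item $R=\Sym(m)$, with $m\ge7$, on its \emph{fully deleted permutation module}. This is the space of vectors of even weight in $\FF_2^m$, taken modulo the all-ones vector when $m$ is even. The $i$th graph joins $u$ to $v$ when $u+v$ has a representative of weight $2i$. These are the distance graphs of the \emph{halved $m$-cube} for odd $m$, and of the \emph{folded halved $m$-cube} for even $m$.
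\end{enumerate}

\begin{lem}\label{lem:affine}
In both cases, $\Delta\rtimes R$ has a flip with fixed point ratio $\frac12$, and the normaliser of $R$ in $\GL(\Delta)$ preserves each $R$-orbit.
\end{lem}

\begin{proof}
A reflection in $(i)$, or a transposition in $(ii)$, acts as a transvection: it fixes a hyperplane and adds one and the same nonzero vector to all other vectors. So it is a flip.

In $(i)$, the normaliser cannot interchange the two orbits of nonzero vectors, because the sum of their sizes is odd. In $(ii)$, every automorphism of $R$ is inner, so it suffices to show that the centraliser of $R$ is trivial. An element of $\GL(\Delta)$ commuting with the transposition $(a\,b)$ fixes the vector $e_a+e_b$ that this transposition adds, and these vectors span $\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first state the two results on groups that we use.

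\begin{thm}[{\cite[Theorems~1 and~4]{BG}}]\label{thm:BG}
Let $G$ be a finite primitive group with $\RelFix(G)>\frac13$. Then, up to permutation isomorphism, either $G=V\rtimes G_0$ is affine over $\FF_2$ and the irreducible group $G_0\le\GL(V)$ contains a transvection, or
\[T^r\le G\le L\wr\Sym(r),\]
where $r\ge1$, $L\le\Sym(\Delta)$ is primitive and almost simple with socle $T$, and one of the following holds:
\begin{enumerate}[$(a)$]
\item $T$ is $2$-transitive;
\item $L$ is $\Alt(m)$ or $\Sym(m)$ on $k$-subsets, with $2\le k<m/2$;
\item $L=\Sym(2m)$ on partitions into two $m$-sets, with $m\ge4$;
\item $T$ and $\Delta$ are as in Table~\ref{table}, $T$ is not an alternating group, and $L$ is induced by similarities of the form.
\end{enumerate}
In $(c)$ and $(d)$, every involution $y\in L$ with $\fpr(y)>\frac13$ satisfies $\fpr(y)=\RelFix(L)$.
\end{thm}

We have regrouped the list in \cite[Theorem~4 and Table~2]{BG} as follows. Part $(a)$ gathers the natural action of $\Alt(m)$, $\Alt(6)$ of degree $10$, $M_{22}$ of degree $22$, $\mathrm{PSL}_n(2)$ and $\mathrm{PSL}_n(3)$ on points, and $\Sp_{2m}(2)$ on the cosets of $\mathrm{O}^\pm_{2m}(2)$. By the Klein correspondence, $\mathrm{PSU}_4(q)$ on totally singular $2$-spaces is $\mathrm{P}\Omega_6^-(q)$ on singular points. The actions on points of $\Omega_4^-(2)\cong\Alt(5)$, $\mathrm{P}\Omega_4^-(3)\cong\Alt(6)$ and $\Omega_6^+(2)\cong\Alt(8)$ are filed under $(a)$--$(c)$. The last assertion is \cite[Theorem~1(i) and Table~6]{BG} for elements of order $2$: in these actions, the involutions listed there are the transpositions, transvections and reflections that attain the minimal degree.

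\begin{thm}[McLaughlin \cite{McL}]\label{thm:McL}
Let $R\le\GL_d(2)$, with $d\ge2$, be irreducible and generated by transvections. Then $R=\SL_d(2)$, or $d\ge4$ is even and, up to conjugacy, $R$ is $\Sp_d(2)$, $\mathrm{O}_d^\pm(2)$, or one of $\Sym(d+1)$ and $\Sym(d+2)$ on its fully deleted permutation module.
\end{thm}

For $d=4$ the two symmetric groups are $\mathrm{O}_4^-(2)$ and $\Sp_4(2)$. Hence $R$ is either transitive on the nonzero vectors or one of the groups of Section~\ref{sec:affine}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G=\Aut(\Gamma)$. By a \emph{presentation} of $\Gamma$ we mean an isomorphism with some $\MP(r,\mG,\mJ)$, where $\mG$ is a family from Section~\ref{sec:menu} and $\mJ$ is homogeneous. Thus $\Gamma$ has a presentation exactly when $(i)$ or $(ii)$ holds. In that case $\Gamma$ is a graph, because all members of these families are graphs.

\smallskip
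\noindent\emph{Sufficiency.} Take any presentation. Section~\ref{sec:menu} provides a transitive group $K\le\Aut(\mG)$ with a flip $t$ such that $\fpr(t)=\rho(\mG)$. By Lemma~\ref{lem:flip}$(b)$, $(t,1,\dots,1)$ is a flip of $K^r$, and $K^r\le G$ by \eqref{eq:base}. Therefore
\begin{equation}\label{eq:key}
\text{each presentation with family $\mG$ yields a flip $x$ of $G$ with $\fpr(x)=\rho(\mG)$.}
\end{equation}
In particular, $\RelFix(\Gamma)\ge\rho(\mG)>\frac13$.

\smallskip
\noindent\emph{Necessity.} Let $\RelFix(\Gamma)>\frac13$. We claim that
\begin{equation}\label{eq:sandwich}
T^r\le G\le L\wr\Sym(r)
\end{equation}
for transitive groups $T\le L$ that have the same orbital digraphs, and that these form a family $\mG_0$ from Section~\ref{sec:menu}. If $G$ is not affine, this follows from Theorem~\ref{thm:BG} and Lemmas~\ref{lem:johnson}, \ref{lem:squashed} and~\ref{lem:srg}, since similarities preserve orthogonality.

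Suppose that $G=V\rtimes G_0$ is affine, and let $R\ne1$ be the normal subgroup of $G_0$ generated by its transvections. We decompose $V$ in the standard way (compare \cite[Lemma~2.7]{BK}). By Clifford's theorem, $V=V_1\oplus\dots\oplus V_r$, where the $V_i$ are irreducible $R$-submodules and are images of $V_1$ under $G_0$. In particular, $R$ acts nontrivially on each of them. For a transvection $t$, the map $t-1$ has rank $1$, so $t$ acts trivially on all summands but one. Hence $R=R_1\times\dots\times R_r$, where $R_i\le\GL(V_i)$ is nontrivial, irreducible and generated by transvections.

As $R_i$ acts nontrivially on $V_i$ alone, the $R$-modules $V_i$ are pairwise nonisomorphic. They are therefore the only irreducible submodules, and $G_0$ permutes them. Identify each $V_i$ with $\Delta=V_1$ through an element of $G_0$. This identifies $R_i$ with $R_1$, and the maps between summands induced by $G_0$ become elements of the normaliser $N$ of $R_1$ in $\GL(\Delta)$. So \eqref{eq:sandwich} holds with $T=\Delta\rtimes R_1$ and $L=\Delta\rtimes N$, and $|\Delta|\ge4$. By Theorem~\ref{thm:McL}, either $T$ is $2$-transitive, or its orbital digraphs form an affine family. In the latter case $L$ preserves each of them, by Lemma~\ref{lem:affine}. This proves the claim.

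Lemma~\ref{lem:closure} now gives a presentation of $\Gamma$ with family $\mG_0$, as required. Together with Lemma~\ref{lem:flip}$(a)$, it also gives
\[L=\Aut(\mG_0),\qquad G=L\wr H,\qquad\RelFix(\Gamma)=\RelFix(L).\]

\smallskip
\noindent\emph{The relative fixity.} Suppose first that $\mG_0=\{\bL_m,\bK_m\}$. Then $\Gamma$ is as in $(i)$, $L=\Sym(m)$, and $\RelFix(\Gamma)=1-\frac2m$. By \eqref{eq:key}, no presentation of $\Gamma$ as a generalised Hamming graph uses a larger $m$.

For any other $\mG_0$, every flip of $L$ has fixed point ratio $\RelFix(L)$. For the Johnson families this is Lemma~\ref{lem:johnson}, since $L=\Aut(\mG_0)$ forces $L=\Sym(m)$. For the squashed and the strongly regular families it is the last assertion of Theorem~\ref{thm:BG}. For the affine families it holds because a nontrivial affine map over $\FF_2$ fixes either exactly half or at most a quarter of the vectors.

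By Lemma~\ref{lem:flip}$(b)$, every flip of $G$ then has fixed point ratio $\RelFix(\Gamma)$. So \eqref{eq:key} gives $\RelFix(\Gamma)=\rho(\mG)$ for every presentation of $\Gamma$, whether of type $(i)$ or of type $(ii)$.
\end{proof}

\end{document}
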